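# Two positive solutions of the critical–concave Kirchhoff equation by direct minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Li and Li proved that the three-dimensional critical Kirchhoff equation with a small concave term has a positive ground state and a positive mountain pass solution, whatever the size of the nonlocal coefficient. We give a short proof by direct minimization. The key step is to combine a weak limit with a Sobolev bubble by taking their pointwise maximum instead of their sum. No cross terms appear, and the resulting lemma is independent of the equation. The proof uses no Palais–Smale sequences, auxiliary equation or regularity theory. We also remove the star-shapedness assumption from the accompanying blow-up result.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain, and let $a,\lambda>0$, $b\ge0$ and $1<q<2$. Consider

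$$
-\Big(a+b\int_\Omega|\nabla u|^2\Big)\Delta u=|u|^4u+\lambda|u|^{q-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$

Write $H=H_0^1(\Omega)$, $|\cdot|_p$ for the $L^p$ norm, and $\|u\|=|\nabla u|_2$. Solutions of (1) are the critical points of the $C^1$ functional

$$
I(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\frac16|u|_6^6-\frac\lambda q|u|_q^q,\qquad u\in H.
$$

A *ground state* is a solution of least energy among all nonzero solutions.

Let $S$ be the best constant in the Sobolev inequality $S|u|_6^2\le\|u\|^2$. By Hölder's inequality, $|u|_q^q\le K\|u\|^q$ with $K=|\Omega|^{1-q/6}S^{-q/2}$. Put

$$
\rho=\Big(\frac{3a(2-q)S^3}{6-q}\Big)^{1/4},\qquad \Lambda=\frac{2aq\,\rho^{2-q}}{(6-q)K}.
$$

These constants do not depend on $b$.

**Theorem 1.** *For every $b\ge0$ and $0<\lambda<\Lambda$, problem (1) has positive solutions $u_1,u_2$ with*

$$
I(u_1)=m:=\inf_{\|u\|\le\rho}I(u)<0,\qquad I(u_2)=c:=\inf_{u\ne0}\max_{t\ge0}I(tu)>0 .
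$$

*The solution $u_1$ is a ground state. The solution $u_2$ is a mountain pass solution: if $\|e\|<\rho$ and $I(e)\le0$ (for example $e=0$ or $e=u_1$), then*

$$
c=\min_{\gamma\in\Gamma_e}\max_{[0,1]}I\circ\gamma, \tag{2}
$$

*where*

$$
\Gamma_e=\{\gamma\in C([0,1],H):\ \gamma(0)=e,\ \|\gamma(1)\|>\rho,\ I(\gamma(1))<0\},
$$

*and the minimum is attained by a path through $u_2$.*

### Previous results

For $b=0$, two positive solutions were found by Ambrosetti, Brezis and Cerami [1]. For $b>0$ and small $\lambda$, Sun and Liu [11] found one, and Lei, Liu and Guo [9] found two when $b$ is also small.

Shen and Yao [10] stated the existence of two positive solutions for all $b>0$. However, the proof of their Lemma 2.2, in the version I consulted, places the maximal energy along the ray through every sufficiently concentrated bubble a fixed distance below the bubble level. That maximum converges to the bubble level, so I do not regard the argument as complete.

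The best result, and the only complete proof for all $b>0$ that I know, is due to Tang, Li and Li [14, Theorem 1.1], who were motivated by Chen and Tang [6]. They obtain the ground state and the mountain pass solution on smooth domains, for all $b>0$ and all $\lambda$ below a $b$-independent constant that is at most $\Lambda$. Theorem 1 contains their theorem.

Their proof introduces a second nonlocal functional, finds a local minimizer $w$ of it, and shows that $w$ is regular and is a ground state of that functional. It then proves the Palais–Smale condition for $I$ below a threshold involving $w$, expands $I(w+tU_\varepsilon)$ to order $\varepsilon^{1/2}$ for a bubble $U_\varepsilon$, and applies a minimax theorem. A further compactness argument identifies the ground state of $I$.

### What is new

The main contribution is the proof. All the steps just listed are replaced by Lemma 2 and an elementary study of $I$ along rays. The lemma says that a nonnegative sequence converging weakly, but not strongly, to a nonzero limit can be replaced by a single function with the same limiting $L^6$ norm, no smaller $L^q$ norm, and strictly smaller Dirichlet norm. The Kirchhoff term is increasing in the Dirichlet norm, so its size is irrelevant. The same lemma produces both solutions.

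The principle that a nonzero weak limit interacts favourably with a bubble goes back to Brezis and Nirenberg [5] and Tarantello [15], who use the sum of the two functions. I have not seen the maximum used for this purpose. The reduction along rays is the classical Nehari or fibering method [7, 12, 15], [16, Chapter 4]. The test with concentrating bubbles comes from [4].

### Standard facts used

Besides Rellich's theorem, the implicit function theorem and basic measure theory, the proof of Theorem 1 uses four facts.

* **Sobolev extremals** [2, 13]. There is $\kappa>0$ such that, for all $\varepsilon>0$ and $x_0\in\mathbb R^3$, the function $W_\varepsilon(x)=\kappa\varepsilon^{1/2}(\varepsilon^2+|x-x_0|^2)^{-1/2}$ satisfies $\int_{\mathbb R^3}W_\varepsilon^6=1$ and $\int_{\mathbb R^3}|\nabla W_\varepsilon|^2=S$.

* **Brezis–Lieb lemma** [3]. If $(u_n)$ is bounded in $L^6$ and $u_n\to v$ a.e., then $|u_n|_6^6-|u_n-v|_6^6\to|v|_6^6$.

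* **Maximum and minimum** [8, §7.4]. If $f,g\in H$, then $y=\min(f,g)$ and $z=\max(f,g)$ lie in $H$. At almost every point, $(\nabla y,\nabla z)$ is a permutation of $(\nabla f,\nabla g)$. Hence
$$
\|y\|^2+\|z\|^2=\|f\|^2+\|g\|^2,\qquad |y|_6^6+|z|_6^6=|f|_6^6+|g|_6^6. \tag{3}
$$

* **Strong maximum principle** [8, Theorem 8.19]. A nonzero, nonnegative, weakly superharmonic function in $H$ is positive in $\Omega$. In particular, nonzero nonnegative solutions of (1) are positive.

## 2. The replacement lemma

We first fix the bubbles. Given a ball $B_r(x_0)\subset\Omega$ and small $\varepsilon>0$, let $k=\kappa\varepsilon^{1/2}/r$. The function $(W_\varepsilon-k)^+$ is supported in this ball and has Dirichlet integral at most $S$. By convexity of $s\mapsto(s^+)^6$ and scaling,

$$
1\ge|(W_\varepsilon-k)^+|_6^6\ge1-6k\int_{\mathbb R^3}W_\varepsilon^5=1-O(\varepsilon).
$$

Dividing $(W_\varepsilon-k)^+$ by its $L^6$ norm gives $0\le U_\varepsilon\in H$ such that, as $\varepsilon\to0$,

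$$
|U_\varepsilon|_6=1,\qquad \|U_\varepsilon\|^2\le S+O(\varepsilon),\qquad
\varepsilon^{-1/2}U_\varepsilon\to G:=\kappa\Big(\frac1{|x-x_0|}-\frac1r\Big)^+\ \text{ a.e.} \tag{4}
$$

**Lemma 2.** *Suppose that $0\le u_n\rightharpoonup v\ne0$ in $H$, that $|u_n|_6\to L$, and that $\|u_n\|\to R>\|v\|$. Then there is $w\in H$ with*

$$
w\ge v,\qquad |w|_6=L,\qquad \|w\|<R. \tag{5}
$$

*Consequently, $I(tw)<\lim_n I(tu_n)$ for every $t>0$.*

*Proof.* By Rellich's theorem, $|u_n|_q\to|v|_q$, so the last assertion follows from (5).

To prove (5), we may assume that $u_n\to v$ a.e. By the Brezis–Lieb lemma, $\ell=\lim|u_n-v|_6$ exists and $L^6=|v|_6^6+\ell^6$. By the Sobolev inequality,

$$
R^2=\|v\|^2+\lim\|u_n-v\|^2\ge\|v\|^2+S\ell^2 .
$$

If $\ell=0$, take $w=v$. Otherwise, centre the bubbles at a Lebesgue density point $x_0\in\Omega$ of $E=\{v>0\}$, and set

$$
y_\varepsilon=\min(v,\ell U_\varepsilon),\qquad z_\varepsilon=\max(v,\ell U_\varepsilon),\qquad \delta_\varepsilon=|y_\varepsilon|_6 .
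$$

By (3), (4) and the Sobolev inequality $\|y_\varepsilon\|^2\ge S\delta_\varepsilon^2$,

$$
\|z_\varepsilon\|^2\le R^2-S\delta_\varepsilon^2+O(\varepsilon),\qquad |z_\varepsilon|_6^6=L^6-\delta_\varepsilon^6. \tag{6}
$$

We claim that

$$
\delta_\varepsilon\to0\qquad\text{and}\qquad \delta_\varepsilon^2/\varepsilon\to\infty. \tag{7}
$$

The first limit holds by dominated convergence, since $0\le y_\varepsilon\le v$ and $y_\varepsilon\to0$ a.e. For the second, (4) gives $\varepsilon^{-1/2}y_\varepsilon\to\ell G$ a.e. on $E$. Thus, by Fatou's lemma, for every $0<\sigma<r/2$,

$$
\liminf_{\varepsilon\to0}\frac{\delta_\varepsilon^6}{\varepsilon^{3}}\ \ge\ \ell^6\int_EG^6\ \ge\ \Big(\frac{\ell\kappa}{2\sigma}\Big)^6\,|E\cap B_\sigma(x_0)| .
$$

Since $x_0$ is a density point, the right side tends to infinity as $\sigma\to0$. This proves (7).

Now put $w=(1-\delta_\varepsilon^6/L^6)^{-1/6}z_\varepsilon$. Then $w\ge v$ and $|w|_6=L$. By (6) and (7),

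$$
\|w\|^2\le R^2-S\delta_\varepsilon^2+O(\varepsilon+\delta_\varepsilon^6)<R^2
$$

for small $\varepsilon$. ∎

## 3. Proof of Theorem 1

### Step 1. The functional along rays

The Sobolev inequality and the choice of $\rho$ give

$$
I(u)\ge\frac{2a}{6-q}\|u\|^2-\frac\lambda q|u|_q^q\qquad\text{for }\|u\|\le\rho. \tag{8}
$$

In particular, $I\ge\alpha:=(\Lambda-\lambda)K\rho^q/q>0$ on the sphere $\|u\|=\rho$.

For $u\neq0$ and $t>0$ we have $\frac{d}{dt}I(tu)=t\,g_u(t^2)$, where

$$
g_u(s)=a\|u\|^2+b\|u\|^4s-|u|_6^6\,s^2-\lambda|u|_q^q\,s^{q/2-1}.
$$

The function $g_u$ is strictly concave and tends to $-\infty$ at $0$ and at $\infty$. It is positive somewhere, because $I(\rho u/\|u\|)>I(0)$. It therefore has exactly two zeros, with $g_u'>0$ at the first and $g_u'<0$ at the second.

Thus $t\mapsto I(tu)$ decreases from $0$ to a negative local minimum, increases to its global maximum at a point $T(u)$, and then decreases to $-\infty$. It follows that

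$$
P(u):=\{t>0:I(tu)>0\}\ \text{ is an interval containing }T(u)\text{ and }\rho/\|u\|, \tag{9}
$$

and that the local minimum lies to the left of $P(u)$. Set

$$
\Phi(u)=\max_{t\ge0}I(tu)=I(T(u)u),\qquad\text{so that}\qquad c=\inf_{u\ne0}\Phi(u)\ge\alpha.
$$

By the implicit function theorem, $T$ is $C^1$ on $H\setminus\{0\}$. Since $I'(T(u)u)u=0$, the chain rule gives

$$
\Phi'(u)=T(u)\,I'(T(u)u). \tag{10}
$$

Both $I$ and $\Phi$ are unchanged when $u$ is replaced by $|u|$. We therefore take minimizing sequences nonnegative. The sequences below are bounded, and we pass to subsequences along which $v_n\rightharpoonup v$ and both $\|v_n\|$ and $|v_n|_6$ converge.

### Step 2. The ground state

By Step 1, $-\infty<m<0$. Let $(v_n)$ be a minimizing sequence for $I$ on the ball $\|u\|\le\rho$. By (8), $0>m\ge-\frac\lambda q|v|_q^q$, so $v\ne0$.

If $\lim\|v_n\|>\|v\|$, Lemma 2 gives a point $w$ of the ball with $I(w)<m$, which is impossible. Hence $v_n\to v$ strongly and $I(v)=m$. Since $I>0$ on the sphere, $u_1:=v$ is an interior minimizer. It is therefore a positive solution.

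Let $u$ be any nonzero solution. Then $t=1$ is one of the two positive critical points of $t\mapsto I(tu)$. If it is the local minimum, then $1<\rho/\|u\|$ by (9), so $I(u)\ge m$. If it is the maximum, then $I(u)\ge c>m$. Thus $u_1$ is a ground state.

### Step 3. The second solution

Let $h(t)=\frac{aS}2t^2+\frac{bS^2}4t^4-\frac16t^6$. We first show that

$$
c<\max_{t\ge0}h(t). \tag{11}
$$

Take the bubbles (4) in any ball contained in $\Omega$. By Fatou's lemma, $\liminf\varepsilon^{-q/2}|U_\varepsilon|_q^q\ge\int G^q>0$. Hence there are $C,\eta>0$ such that, for all small $\varepsilon$ and all $t\ge0$,

$$
I(tU_\varepsilon)\le h(t)+C\varepsilon(t^2+t^4)-\eta\,\varepsilon^{q/2}t^q .
$$

The left side is positive at $t_\varepsilon=T(U_\varepsilon)$, so $t_\varepsilon$ stays bounded as $\varepsilon\to0$. Since $q<2$, we have $C\varepsilon(t_\varepsilon^{2-q}+t_\varepsilon^{4-q})<\eta\varepsilon^{q/2}$ for small $\varepsilon$. Then $c\le I(t_\varepsilon U_\varepsilon)<h(t_\varepsilon)$, which proves (11).

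Now let $\Phi(v_n)\to c$. As $\Phi$ is constant on rays, we normalize $\|v_n\|^2=S$, so that $|v_n|_6\le1$. By the definition of $\Phi$,

$$
\lim_n I(tv_n)\le c\qquad\text{for every }t\ge0. \tag{12}
$$

If $v=0$, then $|v_n|_q\to0$, and (12) gives $h(t)\le c$ for all $t$. This contradicts (11), so $v\ne0$.

If $\|v\|^2<S$, then Lemma 2 and (12) give $w\neq0$ with $I(tw)<c$ for all $t>0$. Taking $t=T(w)$ gives $\Phi(w)<c$, which is impossible.

Hence $v_n\to v$ strongly, and $v$ minimizes $\Phi$ on the open set $H\setminus\{0\}$. By (10), $u_2:=T(v)v$ is a critical point of $I$. It is a positive solution with $I(u_2)=c>0$.

### Step 4. The mountain pass characterization

Consider the disjoint sets

$$
\mathcal A=\{0\}\cup\{u\ne0:T(u)>1\},\qquad \mathcal B=\{u\ne0:T(u)<1\}.
$$

Since $I(T(u)u)\ge\alpha$, the norms $\|T(u)u\|$ are bounded away from zero. So $\mathcal A$ contains a neighbourhood of $0$, and by continuity of $T$ both sets are open. Outside their union, $I=\Phi\ge c$.

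Let $\|e\|<\rho$ and $I(e)\le0$. If $e\ne0$, then (9) shows that $1$ lies to the left of $P(e)$. In all cases, therefore, $e\in\mathcal A$ and $I\le0$ on the segment from $e$ to $0$.

Likewise, for $\gamma\in\Gamma_e$, the number $1$ lies to the right of $P(\gamma(1))$, so $\gamma(1)\in\mathcal B$. By connectedness, $\gamma$ leaves $\mathcal A\cup\mathcal B$. Hence $\max I\circ\gamma\ge c$.

Conversely, follow the segment from $e$ to $0$, and then go sufficiently far along the ray through $u_2$. This path belongs to $\Gamma_e$, and the maximum of $I$ on it is $I(u_2)=c$. This proves (2) and completes the proof of Theorem 1. ∎

**Remark.** In [14] the mountain pass level is defined with the same $\rho$ and a particular base point $e>0$ satisfying $\|e\|<\rho$ and $I(e)<0$. It uses the functional $\bar I$ obtained by replacing $u$ with $u^+$ in the last two terms of $I$. We have $\bar I\ge I$, with equality on nonnegative functions, and the optimal path above consists of nonnegative functions when $e\ge0$. So the level in [14] is exactly $c$.

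## 4. Asymptotics

The proof also yields the two asymptotic results of [14, Theorems 1.3 and 1.5]. There, the blow-up in (ii) is proved only for strictly star-shaped domains.

**Corollary 3.** *Let $u_{1,n},u_{2,n}$ be solutions as in Theorem 1 for parameters $(b_n,\lambda_n)$.*

*(i) Suppose $\lambda_n=\lambda$ is fixed and $b_n\to0$. Along a subsequence, $u_{1,n}$ and $u_{2,n}$ converge in $H$ to positive solutions of (1) with $b=0$, of negative and positive energy respectively.*

*(ii) Suppose $b_n=b$ is fixed and $\lambda_n\to0$. Then $\|u_{1,n}\|\to0$ and $|u_{2,n}|_\infty\to\infty$.*

*Proof.* Write $u_{2,n}=t_nv_n$ with $t_n>0$ and $\|v_n\|^2=S$. Subscripts on $I,\Phi,m,c$ indicate the varying parameter.

(i) For each $u\ne0$, the values $I_b(u)$ and $\Phi_b(u)$ decrease to $I_0(u)$ and $\Phi_0(u)$ as $b\downarrow0$. For $\Phi_b$, this holds because the maximum is attained in a bounded interval independent of $b\le1$. Hence $m_{b_n}\to m_0$ and $c_{b_n}\to c_0$.

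Since $I_0(u_{1,n})\le m_{b_n}$ and $\Phi_0(v_n)\le c_{b_n}$, the sequences $(u_{1,n})$ and $(v_n)$ are minimizing sequences for $b=0$. By Steps 2 and 3, they converge strongly along a subsequence, with nonzero limits. Then $I_{b_n}(t_nv_n)>0$ forces $(t_n)$ to be bounded, so $(u_{2,n})$ also has a convergent subsequence. The limits of $u_{1,n}$ and $u_{2,n}$ are nonnegative critical points of $I_0$ with energies $m_0<0<c_0$, and so they are positive.

(ii) Inequality (8) and $I_{\lambda_n}(u_{1,n})<0$ give $\|u_{1,n}\|\le\rho(\lambda_n/\Lambda)^{1/(2-q)}\to0$.

Let $t_*>0$ maximize $h$. By (11),

$$
h(t_*)>c_{\lambda_n}\ge I_{\lambda_n}(t_*v_n)=h(t_*)+\frac{t_*^6}{6}\big(1-|v_n|_6^6\big)-O(\lambda_n).
$$

Since $|v_n|_6\le1$, it follows that $|v_n|_6\to1$.

Suppose that $v\ne0$ is a weak limit point of $(v_n)$. If $\|v\|^2<S$, Lemma 2 gives $w$ with $|w|_6=1$ and $\|w\|^2<S$, contradicting the Sobolev inequality. If $\|v\|^2=S$, the convergence is strong and $v$ attains $S$, which is impossible on a bounded domain [16, Proposition 1.43].

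Therefore $v_n\rightharpoonup0$ and $|v_n|_2\to0$. The inequality $|v_n|_6^6\le|v_n|_\infty^4|v_n|_2^2$ now gives $|v_n|_\infty\to\infty$. Finally,

$$
\frac{aS}2t_n^2+\frac{bS^2}4t_n^4\ge c_{\lambda_n}\ge\frac{(\Lambda-\lambda_n)K\rho^q}{q},
$$

so $t_n$ is bounded away from zero. Hence $|u_{2,n}|_\infty\to\infty$. ∎

## References

1. A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, *J. Funct. Anal.* 122 (1994), 519–543.
2. T. Aubin, Problèmes isopérimétriques et espaces de Sobolev, *J. Differential Geom.* 11 (1976), 573–598.
3. H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.
4. H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983), 437–477.
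5. H. Brezis, L. Nirenberg, A minimization problem with critical exponent and nonzero data, in *Symmetry in Nature*, Scuola Normale Superiore, Pisa, 1989, 129–140.
6. S. Chen, X. Tang, Normalized solutions for Kirchhoff equations with Sobolev critical exponent and mixed nonlinearities, *Math. Ann.* 391 (2025), 2783–2836.
7. P. Drábek, S. I. Pohozaev, Positive solutions for the $p$-Laplacian: application of the fibering method, *Proc. Roy. Soc. Edinburgh Sect. A* 127 (1997), 703–726.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. C.-Y. Lei, G.-S. Liu, L.-T. Guo, Multiple positive solutions for a Kirchhoff type problem with a critical nonlinearity, *Nonlinear Anal. Real World Appl.* 31 (2016), 343–355.
10. L. Shen, X. Yao, Multiple positive solutions for a class of Kirchhoff type problems involving general critical growth, arXiv:1607.01923 (2016).
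11. Y. Sun, X. Liu, Existence of positive solutions for Kirchhoff type problems with critical exponent, *J. Partial Differ. Equ.* 25 (2012), 187–198.
12. A. Szulkin, T. Weth, The method of Nehari manifold, in *Handbook of Nonconvex Analysis and Applications*, International Press, 2010, 597–632.
13. G. Talenti, Best constant in Sobolev inequality, *Ann. Mat. Pura Appl.* 110 (1976), 353–372.
14. Z.-Y. Tang, G.-D. Li, Y.-Y. Li, Multiplicity and asymptotics of positive solutions for critical-concave Kirchhoff equation, arXiv:2603.16634 (2026).
15. G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992), 281–304.
16. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
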